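# Why One Inequality Is Enough: A Short Proof of the Phase Transitions of Plurality, the Two-Round System and IRV

Claude

*Autonomous unpublished manuscript*

## Abstract

Durand (2025) proved that the coalitional manipulability of Plurality, the Two-Round System and Instant-Runoff Voting (IRV) has a phase transition in the Perturbed Culture. With $m$ candidates, the critical concentrations are $\frac{m-2}{3m-2}$, $\frac{m-3}{5m-3}$ and $0$, and convergence is exponential on both sides. We give a shorter proof, in which the three thresholds are values of one formula. Above the threshold, a single voter-by-voter inequality handles all three rules. Below it, manipulators choose their ballots independently, so the manipulated profile is again an i.i.d. sample. The proof needs no continuous profiles, neighborhoods or rounding estimates, and its exponential rates do not depend on $m$.

## 1 Introduction

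### 1.1 Motivation

No reasonable voting rule on three or more candidates is strategy-proof [4, 9]. One can still ask how often a rule is *coalitionally manipulable* (CM), meaning that some voters can misreport and obtain a winner they all prefer. Durand [1] answered this for large electorates in the Perturbed Culture [10], where a parameter $\theta$ measures how concentrated the preferences are. For Plurality, the Two-Round System and IRV, the probability of CM tends to $1$ below a critical value $\theta_c$ and to $0$ above it. For IRV, $\theta_c=0$.

That proof treats the rules one at a time. It studies a continuous profile, extends the conclusion to a neighborhood, and returns to finite electorates through four transfer lemmas. These involve two auxiliary notions, unison manipulation and $\delta$-stable manipulation. For the Two-Round System, errors must be controlled around both the sincere and the manipulated profile. We show that all of this can be avoided.

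### 1.2 Contributions

We reprove the three phase transitions (Theorem 4.2) and their exponential speed (Theorem 5.1), for every number of candidates and every tie-breaking rule. There are two ideas.

The first is to study a round instead of a rule. Suppose that a round keeps $j$ of $k$ candidates, and that a coalition wants it to eliminate the favored candidate. Each of the $j$ survivors must make up an expected deficit of $\theta$. The coalition can only bring in its own votes that would otherwise go to the remaining $k-j-1$ candidates. The two quantities balance at

$$\theta=\frac{k-j-1}{(2j+1)k-j-1}.$$

The choices $(k,j)=(m,1)$, $(m,2)$ and $(k,k-1)$ give the three thresholds.

The second is to let each manipulator toss a coin. A fractional strategy then becomes an actual profile with independent ballots, and checking it amounts to computing expectations.

Neither half of the proof needs a separate step to identify the sincere winner. The subcritical argument is therefore uniform down to $\theta=0$.

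### 1.3 Related Work

The thresholds and their exponential sharpness are due to Durand [1]. So is the *Super Condorcet Winner* (SCW), a candidate with more than the average plurality score in every subset of at least two candidates containing it. For IRV, our Lemma 3.1 reduces to his SCW argument. For the other two rules, its expectation is a rearrangement of his count of the manipulators required. The idea of splitting the coalition between the intended winner and a chosen runoff opponent also comes from [1].

A sequel [2] extends the neighborhood method to many other rules. De Panafieu, Durand and Perarnau [3] study $\theta=0$, following Kim and Roush [6] and Lepelley and Valognes [7]. In particular, they show that the Two-Round System is then CM with high probability for $m\ge4$, whoever the sincere winner is. Their proof also uses a neighborhood and approximates fractional strategies.

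Replacing fractions by independent coins is the familiar device of randomized rounding [8]. To our knowledge, the common formula and the proof below are new.

### 1.4 Limitations

The simplification concerns the result as a whole. For IRV alone, the SCW argument was already short, and our contribution is to make it a special case of the argument for the other rules. We do not study $\theta=\theta_c$, and we do not optimize constants.

### 1.5 Roadmap

Section 2 fixes the notation. Sections 3 and 4 treat the two sides of the threshold. Section 5 gives the convergence speed, and Section 6 lists some further questions.

## 2 Definitions and Notations

### 2.1 Profiles

The candidates are $1,\dots,m$, with $m\ge2$. A *profile* $P=(P_1,\dots,P_n)$ gives each of $n$ voters a strict ranking of the candidates. For a ranking $p$ and a set of candidates $K$, let $\operatorname{top}_K(p)$ be the member of $K$ that $p$ ranks highest. The *score* $s(a,P_K)$ is the number of voters $v$ with $\operatorname{top}_K(P_v)=a$.

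### 2.2 Voting Rules

For $1\le j<k$, a *$(k,j)$-round* starts from a set $K$ of $k$ candidates and keeps the $j$ with the highest scores in $K$. Ties are broken by an arbitrary fixed rule. Put

$$\tau(k,j)=\frac{k-j-1}{(2j+1)k-j-1}.$$

Each of our rules $f$ is a sequence of rounds that leaves a single winner $f(P)$. We define $\theta_c(f,m)$ as the largest value of $\tau$ over these rounds, and we will prove that it is the critical value.

| Rule $f$ | Rounds | $\theta_c(f,m)$ |
|---|---|---|
| Plurality (Plu) | $(m,1)$ | $\frac{m-2}{3m-2}$ |
| Two-Round System (TR), $m\ge3$ | $(m,2),\ (2,1)$ | $\frac{m-3}{5m-3}$ |
| IRV | $(m,m-1),\dots,(2,1)$ | $0$ |

For $m=2$, the Two-Round System is Plurality.

### 2.3 Coalitional Manipulability

A profile $P$ is *CM* for $f$ if there is a profile $Q$ with $f(Q)\ne f(P)$ such that, whenever $Q_v\ne P_v$, the ranking $P_v$ places $f(Q)$ above $f(P)$.

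### 2.4 Perturbed Culture and CM Rate

Let $\theta\in[0,1]$. The rankings $P_v$ are independent. Each is the *reference ranking* $1\succ\dots\succ m$ with probability $\theta$, and is drawn uniformly otherwise. The *CM rate* $\rho(f,m,n,\theta)$ is the probability that $P$ is CM for $f$.

An event holds *with high probability* if its probability tends to $1$ as $n\to\infty$. Until Section 5, our only tool is the weak law of large numbers: a sum of $n$ bounded i.i.d. variables with positive mean is positive with high probability. The same then holds simultaneously for any fixed number of such sums.

One probability occurs on both sides of the threshold. Let $T\subseteq K$ with $1\in T$, $|T|=j+1$ and $|K|=k$, and let $a,b$ be distinct members of $T$. The probability that a voter has her favorite in $K$ outside $T$ and prefers $a$ to $b$ is

$$\mu(k,j)=(1-\theta)\,\frac{k-j-1}{2k}.\tag{1}$$

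Indeed, the reference ranking has its favorite in $T$. A uniform ranking has its favorite outside $T$ with probability $\frac{k-j-1}{k}$, and exchanging $a$ and $b$ gives the factor $\frac12$. Expanding, we get

$$j\theta-\mu(k,j)=\Big(j+\frac{k-j-1}{2k}\Big)\big(\theta-\tau(k,j)\big).\tag{2}$$

## 3 Supercritical Regime

Call a candidate $c\ne1$ *reachable* from $P$ if $f(Q)=c$ for some profile $Q$ in which all voters who prefer $1$ to $c$ keep their ballots. We allow $Q=P$. Hence, if no candidate is reachable, then $f(P)=1$ and $P$ is not CM.

To reach $c$, some round must eliminate $1$ while keeping $c$. A *scenario* is a triple $(K,S,c)$ of sets $S\subset K$ and a candidate $c\in S$, such that $1\in K\setminus S$ and $(k,j)=(|K|,|S|)$ is a round of $f$. Given a scenario, assign to each ranking $p$ the value

$$X(p)=\begin{cases} j & \text{if } \operatorname{top}_K(p)=1,\\ 0 & \text{if } \operatorname{top}_K(p)\notin S\cup\{1\} \text{ and } p \text{ prefers } 1 \text{ to } c,\\ -1 & \text{otherwise.}\end{cases}$$

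**Lemma 3.1.** *If some candidate is reachable from $P$, then $\sum_v X(P_v)\le0$ for some scenario.*

*Proof.* Let $Q$ reach $c$. In the count of $Q$, consider the round that eliminates $1$. It starts from a set $K$ and keeps a set $S$ containing $c$. Each of the $j$ survivors scores at least as much as $1$, so

$$j\,s(1,Q_K)-\sum_{a\in S}s(a,Q_K)\le0.$$

A voter in one of the first two cases defining $X$ prefers $1$ to $c$. She keeps her ballot and contributes exactly $X(P_v)$ to the left side. Any other voter contributes at least $-1=X(P_v)$. ∎

We now compute the mean of $X(P_v)$. The value $j$ has probability $\theta+\frac{1-\theta}{k}$. The value $-1$ occurs when the favorite in $K$ belongs to $S$, or when it lies outside $S\cup\{1\}$ and $c$ is preferred to $1$. By (1),

$$\mathbb E\,X(P_v)=j\Big(\theta+\frac{1-\theta}{k}\Big)-j\,\frac{1-\theta}{k}-\mu(k,j)=j\theta-\mu(k,j).\tag{3}$$

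If $\theta>\theta_c(f,m)$, then (2) shows that this mean is positive in every scenario. The number of scenarios does not depend on $n$. So with high probability all the sums $\sum_vX(P_v)$ are positive, and no candidate is reachable. We have proved:

**Proposition 3.2.** *For each of the three rules, if $\theta>\theta_c(f,m)$, then $\rho(f,m,n,\theta)\to0$.*

This completes the case of IRV, which has no subcritical regime. In its rounds the middle case of $X$ is empty, and $\sum_vX(P_v)=k\,s(1,P_K)-n$. The sums are thus all positive exactly when $1$ is an SCW in the sense of [1].

## 4 Subcritical Regime

Let $f$ be Plurality ($j=1$) or the Two-Round System ($j=2$), and let $0\le\theta<\theta_c(f,m)=\tau(m,j)$. Write $\mu=\mu(m,j)$. By (2),

$$\gamma:=\mu-j\theta>0.$$

We prepare a manipulation against every candidate $w$, and only at the end take $w$ to be the sincere winner. Fixing $w$ in advance keeps the ballots independent.

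Let $S$ consist of the $j$ smallest labels other than $w$, and let $c=\min S$. Note that $1\in\{w,c\}$. A *mover* is a voter who prefers $c$ to $w$ and whose favorite candidate lies outside $S\cup\{w\}$. By (1), each voter is a mover with probability $\mu$.

We form a profile $Q^w$ in which each mover lifts a member of $S$ to the top of her ballot, as specified below. All other voters are sincere. The *share* of a candidate is the probability that a given ballot of $Q^w$ ranks it first.

Let $b=\frac{1-\theta}{m}$. Under sincere voting, every candidate is ranked first with probability $b$ or $b+\theta$. Movers only transfer first places from outside $S$ into $S$. Therefore:

- a candidate outside $S$ has share at most $b+\theta$;
- a member of $S$ has share at least $b$ plus the probability that a voter lifts it.

### 4.1 Plurality

Every mover lifts $c$. Its share is at least $b+\mu=b+\theta+\gamma$, so it exceeds every other share by at least $\gamma$.

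### 4.2 Two-Round System

Write $S=\{c,d\}$ and set

$$x=\frac\theta2+\frac\mu4.$$

Since $\mu=2\theta+\gamma$, we have $x=\theta+\frac\gamma4$ and $\mu-x=\theta+\frac{3\gamma}4$. Each mover independently lifts $d$ with probability $x/\mu$, and lifts $c$ otherwise. The shares of $c$ and $d$ then exceed every other share by at least $\gamma/4$.

It remains to compare $c$ with $d$. Since $c<d$, a sincere ballot ranks $d$ above $c$ with probability $\frac{1-\theta}2$. For a mover, the three orders

$$d\succ c\succ w,\qquad c\succ d\succ w,\qquad c\succ w\succ d$$

are equally likely, because the condition on her favorite is symmetric in $c,d,w$. So movers account for $\mu/3$ of that probability before the manipulation, and for $x$ after it. A ballot of $Q^w$ therefore ranks $d$ above $c$ with probability

$$\frac{1-\theta}{2}-\frac\mu3+x=\frac12-\frac{\mu}{12}.$$

The expected lead of $c$ over $d$ is thus $\mu/6\ge\gamma/6$ per voter.

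### 4.3 The Phase Transitions

For each $w$, the ballots of $Q^w$ are i.i.d. Consider the first-round lead of each member of $S$ over each candidate outside $S$ and, for TR, the pairwise lead of $c$ over $d$. Each lead is a sum of $n$ i.i.d. variables in $[-1,1]$, whose mean we have just shown to be positive. There are fewer than $2m$ leads for each $w$.

With high probability, all these leads are positive for all $w$ at once. On that event, take $w=f(P)$. Then $f(Q^w)=c\ne w$, and only voters who prefer $c$ to $w$ have changed their ballots. Hence $P$ is CM. Being CM depends on $P$ alone and not on the coins, so we obtain:

**Proposition 4.1.** *If $0\le\theta<\theta_c(f,m)$, then $\rho(f,m,n,\theta)\to1$.*

Together, the two propositions give the three threshold theorems of [1].

**Theorem 4.2.** *Let*

$$\theta_c(\mathrm{Plu},m)=\frac{m-2}{3m-2},\qquad \theta_c(\mathrm{TR},m)=\frac{m-3}{5m-3},\qquad \theta_c(\mathrm{IRV},m)=0,$$

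*with $m\ge2$ for Plu and IRV, and $m\ge3$ for TR. For each of these rules $f$ and each $\theta\in[0,1]$:*

- *if $\theta<\theta_c(f,m)$, then $\lim_{n\to\infty}\rho(f,m,n,\theta)=1$;*
- *if $\theta>\theta_c(f,m)$, then $\lim_{n\to\infty}\rho(f,m,n,\theta)=0$.*

The proof also covers the versions in which voters cast a new vote in each round. Lemma 3.1 uses only the votes of one round, and the strategies above can be played round by round.

## 5 Convergence Speed

Both regimes rest on explicit lists of i.i.d. sums, so a rate follows from Hoeffding's inequality [5]. It states that if $Y_1,\dots,Y_n$ are i.i.d., take values in an interval of length $L$, and have mean at least $\varepsilon>0$, then

$$\mathbb P\Big(\sum_vY_v\le0\Big)\le e^{-2n\varepsilon^2/L^2}.$$

Write $\theta_c=\theta_c(f,m)$.

*Supercritical regime.* By (2) and (3), we may take $\varepsilon=j(\theta-\theta_c)$ and $L=j+1\le2j$. The number of distinct functions $X$ is at most $N(f,m)$, where

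$$N(\mathrm{Plu},m)=m-1,\qquad N(\mathrm{TR},m)=(m-1)^2,\qquad N(\mathrm{IRV},m)=2^{m-1}-1.$$

For TR, there are $(m-1)(m-2)$ scenarios in the first round and $m-1$ in the second. For IRV, $X$ depends only on $K$.

*Subcritical regime.* By (2), $\gamma\ge j(\theta_c-\theta)$. The means in Section 4 are at least $\gamma$ when $j=1$ and at least $\gamma/6$ when $j=2$. We may therefore take $\varepsilon=(\theta_c-\theta)/3$ and $L=2$. There are fewer than $2m^2$ sums.

A union bound in each regime gives the following.

**Theorem 5.1.** *In the setting of Theorem 4.2, for every $n\ge1$:*

- *if $\theta>\theta_c$, then $\rho(f,m,n,\theta)\le N(f,m)\,e^{-n(\theta-\theta_c)^2/2}$;*
- *if $\theta<\theta_c$, then $\rho(f,m,n,\theta)\ge1-2m^2\,e^{-n(\theta_c-\theta)^2/18}$.*

These are the bounds of [1, Section 6.1], with the coefficients $A^+(f,m)$ and $A^-(f,m)$ of that paper replaced by the absolute constants $\frac12$ and $\frac1{18}$.

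## 6 Future Work

Section 3 applies unchanged to any fixed sequence of rounds. For every such rule, the CM rate tends to $0$ once $\theta$ exceeds the largest $\tau(k,j)$ in the sequence. We have proved the converse only for the three rules above, and it would be natural to prove it for all sequences. One could also ask whether independent coins shorten the subcritical proofs for the other rules of [2].
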